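\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Osc}{\operatorname{Osc}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Self-improvement of the Bakry-Emery criterion]{A short proof of the
self-improvement of the Bakry-Emery criterion for Poincar\'e inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cattiaux, Fathi and Guillin showed that the Bakry-Emery bound on the Poincar\'e
constant improves by an explicit amount under a positive, variable curvature
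bound. We derive both forms of their theorem, with better constants, from
integration by parts and the Cauchy-Schwarz inequality. The proof is
self-contained, and uses no diffusion process, semi-group, transport inequality
or eigenfunction.
\end{abstract}

\maketitle

\section{Introduction.}

Consider on $\R^n$ a probability measure $\mu(dx)=Z^{-1}e^{-V(x)}dx$ whose
potential $V$ is of class $C^2$. Integrals with respect to $\mu$ are written
$\mu(f)$.

\begin{definition}
The spectral gap $\lambda\in[0,+\infty)$ of $\mu$ is the largest number such that
\begin{equation}\label{eqpoinc}
\lambda\,\Var_\mu(\varphi)\,\leq\,\mu(|\nabla\varphi|^2)
\end{equation}
for every locally Lipschitz $\varphi\in\mathbb L^2(\mu)$. The Poincar\'e constant
is $C_P(\mu)=1/\lambda$.
\end{definition}

Throughout, $\rho$ is a variable curvature bound, that is, a Borel function with
\begin{equation}\label{eqcurv}
\Hess V(x)\,\geq\,\rho(x)\,\mathrm{Id}\quad\text{and}\quad\rho(x)\geq\rho_0
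\qquad\text{for all }x\in\R^n,
\end{equation}
where $\rho_0$ is a constant. For $\rho_0>0$ the Bakry-Emery criterion
\cite{BE,BGL} gives $\lambda\geq\rho_0$. Cattiaux, Fathi and Guillin \cite{CFG}
improved this by an explicit amount as soon as $\mu(\rho)>\rho_0$. They bound the
gradient of the semi-group of the associated diffusion $(X_t)$ by a Feynman-Kac
expression, control $\int_0^t\rho(X_s)ds$ with the deviation estimates of
\cite{GLWY}, and turn the resulting decay of the variance into a spectral gap.
The deviation estimates require transport-information inequalities, which come in
turn from the Poincar\'e and logarithmic Sobolev inequalities of Bakry and Emery.
\medskip

The closest earlier argument to ours is the one behind Veysseire's harmonic mean
bound $C_P(\mu)\leq\mu(1/\rho)$ on compact manifolds \cite{Vey10,Vey11}. See
\cite[Section 4]{KM} for manifolds with boundary, and \cite[Section 3]{ABJ} for
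smooth potentials on $\R^n$. From Veysseire we borrow the idea of applying
\eqref{eqpoinc}, with its unknown optimal constant, to the Hessian term of
Bochner's formula. We do so one partial derivative at a time, as is done for
instance in \cite[Section 2]{Kla}. This takes the form of the following classical
fact.

\begin{proposition}\label{propcrit}
Assume \eqref{eqcurv} with $\rho_0\in\R$. If $k\in\R$ satisfies
\begin{equation}\label{eqcrit}
\mu(|\nabla g|^2+\rho\,g^2)\,\geq\,k\,\mu(g^2)
\qquad\text{for all }g\in C_c^\infty(\R^n),
\end{equation}
then $\lambda\geq k$.
\end{proposition}

The choice $k=\rho_0$ is the usual $\mathbb L^2$ proof of the Bakry-Emery bound,
and the improvement will need no further analysis. Split $\mu(g^2)$ into
$\Var_\mu(g)+\mu^2(g)$. The left hand side of \eqref{eqcrit} controls the first
part with the coefficient $\lambda+\rho_0$, which is more than Proposition
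\ref{propcrit} can use. We exchange the surplus $\rho_0$ for a better coefficient
in front of $\mu^2(g)$.
\medskip

This yields the main theorem of \cite{CFG} in its complete form (Theorems 1.5 and
5.3 there; we follow the numbering of the arXiv version).

\begin{theorem}[Cattiaux, Fathi, Guillin]\label{thmmain}
Assume \eqref{eqcurv} with $\rho_0>0$. Put $\delta=\mu(\rho)-\rho_0$ and
$$\varepsilon(b)=(\delta+b)\left(1-\sqrt{1-\frac{\delta^2}{(\delta+b)^2}}\right).$$
Then $C_P(\mu)\leq 1/(\rho_0+\varepsilon(b))$ for each of the two choices
\begin{enumerate}
\item[(1)] \quad $b=\Osc^2(\rho)/\rho_0$, where $\Osc(\rho)=\sup\rho-\inf\rho$,
\item[(2)] \quad $b=4\,\|\rho\|_{Lip}^2/\rho_0^2$.
\end{enumerate}
Here $\varepsilon(b)$ is read as $0$ when $\delta=0$ or $b=+\infty$.
\end{theorem}

Section \ref{seccrit} proves Proposition \ref{propcrit}, and Section \ref{secmain}
proves Theorem \ref{thmmain}. The remaining sections are not needed for this. In
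Section \ref{secappl} we recover two companion results of \cite{CFG}, on $W_1$
contraction and on curvature of either sign. Section \ref{secharm} makes the link
with Veysseire's bound precise.

\section{Proof of Proposition \ref{propcrit}.}\label{seccrit}

Nothing in this section is new. It is the integrated $\Gamma_2$ criterion, which
goes back to H\"ormander and Helffer-Sj\"ostrand (see
\cite[Proposition 1.3]{Led} and \cite{CG}), with the density argument of
\cite{CFM}.

We may assume $k>0$. Let $L=\Delta-\nabla V\cdot\nabla$, so that
$\mu(\varphi\,Lf)=-\mu(\nabla\varphi\cdot\nabla f)$ for $f\in C_c^\infty$ and
$\varphi\in H^1_{loc}$. Since
$\partial_iLf=L\partial_if-(\Hess V\,\nabla f)_i$, two integrations by parts give
$$\mu((Lf)^2)=\sum_{i=1}^n\mu(|\nabla\partial_if|^2)
+\mu(\nabla f\cdot\Hess V\,\nabla f)\,\geq\,k\,\mu(|\nabla f|^2),$$
where we used \eqref{eqcurv}, and then \eqref{eqcrit} with $g=\partial_if$. Hence,
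for a locally Lipschitz $\varphi\in\mathbb L^2(\mu)$ with
$\mu(|\nabla\varphi|^2)<+\infty$,
$$k\,\mu^2(\varphi\,Lf)\,\leq\,k\,\mu(|\nabla\varphi|^2)\,\mu(|\nabla f|^2)
\,\leq\,\mu(|\nabla\varphi|^2)\,\mu((Lf)^2).$$
Letting $Lf\to\varphi-\mu(\varphi)$ in $\mathbb L^2(\mu)$ we obtain
$k\Var_\mu(\varphi)\leq\mu(|\nabla\varphi|^2)$, as required.
\smallskip

To see that this approximation is possible, we check that any
$h\in\mathbb L^2(\mu)$ orthogonal to $L(C_c^\infty)$ is constant. The function
$w=he^{-V}\in\mathbb L^2_{loc}$ satisfies
$\Delta w=-\dv(w\nabla V)\in H^{-1}_{loc}$ in the sense of distributions. For
$\chi\in C_c^\infty$ it follows that $(1-\Delta)(\chi w)\in H^{-1}$, so
$\chi w\in H^1$ by Fourier transform. Thus $h\in H^1_{loc}$, and
$\mu(\nabla h\cdot\nabla f)=0$ for all $f\in C_c^\infty$, hence for all compactly
supported $f\in H^1$. The choice $f=\chi^2h$ and the Cauchy-Schwarz inequality give
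$$\mu(\chi^2|\nabla h|^2)\,\leq\,4\,\mu(h^2|\nabla\chi|^2).$$
Take $\chi=\chi_1(\cdot/R)$ with $\chi_1=1$ on the unit ball. As $R\to+\infty$ the
right hand side tends to $0$, so $\nabla h=0$. \qed

\section{A direct bound on the Poincar\'e constant.}\label{secmain}

\subsection{Exchanging variance for mean.}

The following lemma is valid on any probability space.

\begin{lemma}\label{lemkey}
Let $u\geq0$ have mean $\delta$ and variance $\sigma^2<+\infty$. For $a>0$ put
$\gamma_a=\delta^2/(\delta+\sigma^2/a)$, with $\gamma_a=0$ if $\delta=0$. Then
every bounded $g$ satisfies
$$\mu(u\,g^2)+a\Var_\mu(g)\,\geq\,\gamma_a\,\mu^2(g).$$
\end{lemma}

\begin{proof}
We have $\delta\,\mu(g)=\mu(ug)-\Cov_\mu(u,g)$. By the Cauchy-Schwarz inequality,
\begin{align*}
\delta^2\mu^2(g)
&\leq\Big(\sqrt{\delta}\,\sqrt{\mu(ug^2)}+\sigma\sqrt{\Var_\mu(g)}\Big)^2\\
&\leq\big(\delta+\sigma^2/a\big)\big(\mu(ug^2)+a\Var_\mu(g)\big).\qedhere
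\end{align*}
\end{proof}

\begin{theorem}\label{thmvar}
Assume \eqref{eqcurv} with $\rho_0>0$ and $\rho\in\mathbb L^2(\mu)$, and put
$\delta=\mu(\rho)-\rho_0$. Then
\begin{equation}\label{eqvar}
\lambda\,\geq\,\rho_0+\frac{\delta^2}{\delta+\Var_\mu(\rho)/\rho_0}\,,
\end{equation}
the fraction being $0$ if $\delta=0$.
\end{theorem}

\begin{proof}
Fix $0<a<\rho_0$ and let $u=\rho-\rho_0$. For $g\in C_c^\infty$, \eqref{eqpoinc}
and Lemma \ref{lemkey} give
\begin{align*}
\mu(|\nabla g|^2+\rho\,g^2)
&\geq\lambda\Var_\mu(g)+\rho_0\,\mu(g^2)+\mu(u\,g^2)\\
&\geq(\lambda+\rho_0-a)\Var_\mu(g)+(\rho_0+\gamma_a)\,\mu^2(g).
\end{align*}
Since $\Var_\mu(g)+\mu^2(g)=\mu(g^2)$, Proposition \ref{propcrit} shows that
$$\lambda\,\geq\,\min(\lambda+\rho_0-a\,,\,\rho_0+\gamma_a).$$
The first entry is strictly larger than $\lambda$, so
$\lambda\geq\rho_0+\gamma_a$. Now let $a\to\rho_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmmain}.}

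Proposition \ref{propcrit} with $k=\rho_0$ gives $\lambda\geq\rho_0$, so we may
assume $b<+\infty$ and $\delta>0$. In case (1),
$\Var_\mu(\rho)\leq\Osc^2(\rho)/4$. In case (2), $\rho\in\mathbb L^2(\mu)$ because
$V$ grows at least quadratically, and \eqref{eqpoinc} gives
$\Var_\mu(\rho)\leq\|\rho\|_{Lip}^2/\rho_0$. In both cases
$\Var_\mu(\rho)/\rho_0\leq b/4$, and by \eqref{eqvar}
\begin{equation}\label{eqend}
\lambda-\rho_0\,\geq\,\frac{\delta^2}{\delta+b/4}
\,\geq\,\frac{\delta^2}{\delta+b+\sqrt{b^2+2b\delta}}\,=\,\varepsilon(b).
\end{equation}
This is the claimed bound. \qed

\begin{remark}\label{remeight}
The last expression for $\varepsilon(b)$ is non-increasing in $b$ and at most
$\delta^2/(\delta+2b)$. The first inequality in \eqref{eqend} therefore gives
$\lambda\geq\rho_0+\varepsilon(b/8)$: Theorem \ref{thmmain} holds with $b$ divided
by $8$. \hfill$\diamondsuit$
\end{remark}

\section{Two applications.}\label{secappl}

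\subsection{Contraction in $W_1$ distance.}

Let $P_t=e^{tL}$, and let $r(t,x,\cdot)$ be the density of $P_t^*\delta_x$ with
respect to $\mu$. In this subsection only, we use two standard facts (see
\cite{BGL}). First, $\mu(r^2(t,x,\cdot))=r(2t,x,x)$. Second, the constant
curvature bound gives
$|\nabla P_t\varphi|\leq e^{-\rho_0t}P_t(|\nabla\varphi|)$ for $\varphi\in C_b^1$.

\begin{proposition}\label{propW}
Assume \eqref{eqcurv} with $\rho_0>0$. Let $t>\eta>0$, and suppose that
$K=\sup_xr(2\eta,x,x)$ is finite. For every $\theta\leq\lambda$ and every
probability measure $\nu$,
$$W_1(P_t^*\nu,\mu)\,\leq\,K^{\frac12}\,e^{(\theta-\rho_0)\eta}\,
e^{-\theta t}\,W_1(\nu,\mu).$$
\end{proposition}

\begin{proof}
Let $\varphi\in C_b^1$ be $1$-Lipschitz and $\psi=P_{t-\eta}\varphi$. On centered
functions the spectrum of $-L$ lies in $[\lambda,+\infty)$, so
$\mu(|\nabla\psi|^2)\leq e^{-2\theta(t-\eta)}\mu(|\nabla\varphi|^2)$ by the
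spectral theorem. Therefore
$$|\nabla P_t\varphi|\leq e^{-\rho_0\eta}P_\eta(|\nabla\psi|)
\leq e^{-\rho_0\eta}K^{\frac12}\mu^{\frac12}(|\nabla\psi|^2)
\leq K^{\frac12}e^{-\rho_0\eta}e^{-\theta(t-\eta)}.$$
Kantorovich duality concludes the proof.
\end{proof}

By Remark \ref{remeight} we may take $\theta=\rho_0+\varepsilon(b/2)$, for either
value of $b$. This is \cite[Theorem 5.2]{CFG}, with its pre-factor halved.

\subsection{Curvature of either sign.}

Let $c\geq0$ be a cost function with optimal transportation cost $T_c$, and let
$\alpha:[0,+\infty)\to[0,+\infty)$ be increasing. The inequality $WI(\alpha,c)$ of
\cite{GLWY} asks that $\alpha(T_c(G^2\mu,\mu))\leq\mu(|\nabla G|^2)$ whenever $G>0$
is locally Lipschitz and $\mu(G^2)=1$.

\begin{proposition}\label{propWI}
Assume $WI(\alpha,c)$, and \eqref{eqcurv} with $\rho_0\in\R$. If
$\rho\in\mathbb L^1(\mu)$ and $|\rho(x)-\rho(y)|\leq\ell\,c(x,y)$ for some $\ell>0$
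and all $x,y$, then
$$\lambda\,\geq\,k:=\inf_{s\geq0}
\big\{\alpha(s)+\max(\rho_0\,,\,\mu(\rho)-\ell s)\big\}.$$
\end{proposition}

\begin{proof}
Let $g\in C_c^\infty$ with $\mu(g^2)=1$. For $0<\tau<1$ put
$G=\sqrt{(1-\tau)g^2+\tau}$ and $s=(\mu(\rho)-\mu(\rho G^2))_+/\ell$. Integrating
the assumption on $\rho$ against any coupling shows that $s\leq T_c(G^2\mu,\mu)$.
Hence $\alpha(s)\leq\mu(|\nabla G|^2)\leq\mu(|\nabla g|^2)$. Also
$\max(\rho_0,\mu(\rho)-\ell s)\leq\mu(\rho G^2)$. Adding these two inequalities and
letting $\tau\to0$ gives \eqref{eqcrit}, so Proposition \ref{propcrit} applies.
\end{proof}

In particular $\lambda\geq\mu(\rho)-\alpha^*(\ell)$, where
$\alpha^*(\ell)=\sup_{s\geq0}(\ell s-\alpha(s))$. If $\mu(\rho)>0$ and $0<q<1$,
splitting the infimum at $\ell s=(1-q)\mu(\rho)$ also gives
$$\lambda\,\geq\,\min\big(q\,\mu(\rho)\,,\,
\rho_0+\alpha((1-q)\mu(\rho)/\ell)\big).$$
These two bounds contain \cite[Theorem 4.12]{CFG}, where $\alpha$ is divided by a
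factor of at least $2$.

\section{Comparing with the harmonic mean bound.}\label{secharm}

In the setting of Theorem \ref{thmvar}, apply Lemma \ref{lemkey} with
$u=\rho-\rho_0$, $a=\rho_0$ and $g=1/\rho$. Its left hand side equals
$\mu(g)-\rho_0\,\mu^2(g)$, so
$$\frac1{\mu(1/\rho)}\,\geq\,\rho_0+
\frac{\delta^2}{\delta+\Var_\mu(\rho)/\rho_0}\,.$$
Veysseire's bound is thus at least as strong as \eqref{eqvar}, and it implies
Theorem \ref{thmmain}. We have not seen this implication pointed out. It means
that the contribution of this note lies in the proof rather than in the size of
the constant.

To reach Theorem \ref{thmmain} by that route one must first establish the harmonic
mean bound for $C^2$ potentials on $\R^n$, and then still make the comparison
above. The analytic proofs in \cite{Vey11,KM} take a first eigenfunction $f$ and
apply \eqref{eqpoinc} to the non-smooth function $|\nabla f|$. On $\R^n$ one also
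has to show that such an $f$ exists and that Bochner's formula applies to it; in
\cite[Section 2]{Kla} the measure is first regularized for this purpose. In the
proof of Theorem \ref{thmvar} the strict inequality $a<\rho_0$ takes the place of
the extremal function. Bochner's formula is then needed only for compactly
supported test functions, and the harmonic mean never appears.

\end{document}
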